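\documentclass[graybox]{svmult}
\usepackage{amsmath,amssymb}

\begin{document}

\title*{Analytic Toolkit for T-Point Cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{Kneading scans of the Shimizu-Morioka model and of a 6D laser model display spirals and fractal patterns centered at T-points. We prove, without computer assistance, that both models have such T-points. In the Shimizu-Morioka model there is one with $n$ alternating kneadings for every large $n$, and this cascade obeys the scaling laws $\lambda/\alpha\to23/12$ and $\alpha\sim Cn^{-5/7}$. Near each member there are secondary T-points with every finite binary itinerary, and their closure has positive Hausdorff dimension. The same structure occurs in the laser model near two explicit parameter values.}

\section{Introduction}

Bifurcation diagrams of chaotic flows are arranged around a few homoclinic and heteroclinic connections of low codimension. For Lorenz-like systems the most conspicuous one occurs at a T-point. There a separatrix of the saddle falls on the one-dimensional stable manifold of a saddle-focus, and a second orbit leads back to the saddle.

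Xing, Wojcik, Barrio and Shilnikov \cite{XWBS}, building on \cite{BSS}, detected T-points by coloring a parameter plane according to the kneading sequence of the separatrix. Their scans of the Shimizu-Morioka model and of an optically pumped laser show many T-points, each surrounded by spirals and smaller T-points. Later studies refined the diagrams of both models \cite{XBS,PS,PMS,KKSS}. This evidence is numerical and concerns finitely many T-points.

The local theory is due to Bykov \cite{By} and to Glendinning and Sparrow \cite{GS}; see also \cite{KLW}. It derives spirals and secondary T-points from the assumption that a T-point exists and is unfolded generically. For the Lorenz equations, existence of a T-point was obtained by Pinsky \cite{Pi}. For the Shimizu-Morioka model there is an analytic proof of the homoclinic butterfly \cite{TT}. There are also computer-assisted proofs of the Lorenz attractor \cite{CTZ} and, at one parameter value, of a transverse orbit from a saddle-focus to the saddle \cite{HT}. That orbit is the robust half of the heteroclinic cycle. We know of no proof of the codimension-two half in either model of \cite{XWBS}, and of no law for the positions of the T-points.

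Here we supply both. Section~2 shows that a nonzero winding number can replace the generic unfolding in the local theory. Section~3 contains the main result, an infinite cascade of T-points in the Shimizu-Morioka model and its scaling laws. Section~4 carries the T-points and the surrounding structure over to the laser model.

\section{T-points of a Lorenz-like system}

Consider a $C^4$ family of 3D vector fields that commute with $S(x,y,z)=(-x,-y,z)$. The parameter $p$ ranges over a closed rectangle $R$. We make three assumptions, in which all objects depend continuously on $p\in R$.

\begin{itemize}
\item[(A)] The origin $O$ is a saddle with eigenvalues $s_-<-\alpha<0<s_+$, where $-\alpha$ belongs to the $z$-axis. Its separatrices are $\Gamma_+$ and $\Gamma_-=S\Gamma_+$. There are saddle-foci $O_+$ and $O_-=SO_+$ with eigenvalues $-\kappa$ and $\rho\pm i\Omega$, where $\kappa,\rho,\Omega>0$.
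\item[(B)] The manifolds $W^u(O_+)$ and $W^s(O)$ meet transversally along an orbit $\gamma$, which enters $O$ tangent to the $z$-axis.
\item[(C)] A plane $\Sigma=\{z={\rm const}\}$ is crossed transversally by $\Gamma_+$ at a point $P_u$, and by a stable separatrix of $O_+$ at a point $P_s$. Let $\ell_u,\ell_s$ be continuous values of $\log(y+ix)$ at these points. For some integer $n$, the function
\[
F=\ell_u-\ell_s-i\pi n
\]
has no zeros on $\partial R$ and has nonzero winding number along $\partial R$.
\end{itemize}

By (C), the compact set $K=F^{-1}(0)$ is nonempty. On $K$ we have $P_u=S^nP_s$, so $K$ consists of T-points. The zeros of $F$ need not be simple or isolated. Put $\nu=\rho/\Omega$.

\begin{theorem}\label{local}
Assume (A)--(C), and let $U$ be any neighborhood of $K$.
\begin{itemize}
\item[(i)] There are invertible real-linear maps $N(p)$ of $\mathbb C$, continuous in $p$, such that for every large $\psi$ some $p\in U$ has a homoclinic butterfly and satisfies $N(p)F(p)=e^{-(\nu+i)\psi}(1+o(1))$.
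\item[(ii)] For some $p\in U$ the saddle-foci have homoclinic loops.
\item[(iii)] For every finite word $e_1\ldots e_k$ in the symbols $\pm$, there is a T-point in $U$ at which $\Gamma_+$ returns $k$ times close to $O$ before it ends at a saddle-focus. After the $j$th return it follows the initial arc of $\Gamma_{e_j}$.
\item[(iv)] The closure of the set of T-points in $U$ has positive Hausdorff dimension.
\end{itemize}
\end{theorem}

Statement (i) describes the logarithmic spiral seen in the scans. The gluing equations in the proof are those of \cite{By,GS,KLW}. We solve them by degree theory, uniformly in the length of the word.

Take a small section $\Pi$ across $\gamma$, with coordinates $(u,v)$ in which $W^u(O_+)$ is $\{u=0\}$ and $W^s(O)$ is $\{v=0\}$. On one side, say $u>0$, backward orbits pass $O_+$ and reach $\Sigma$ near $P_s$. Write $\log(y+ix)=\ell_s+\zeta^-(u,v)$ there. For $v\ne0$, forward orbits pass $O$ and reach $\Sigma$ near $P_u$ or $SP_u$, according to the sign of $v$. After applying $S$ in the second case, write $\log(y+ix)=\ell_u+\zeta^+(u,v)$ there. The following asymptotics are standard (cf.\ \cite{SSTC}).

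\begin{lemma}\label{pass}
As $(u,v)\to0$, uniformly in $p\in R$,
\[
\zeta^-=M\big[u^{(\rho+i\Omega)/\kappa}(1+o(1))\big],\qquad
\zeta^+=B\,|v|^{\alpha/s_+}(1+o(1)).
\]
Here $M(p)$ is an invertible real-linear map of $\mathbb C$, $B(p)\ne0$, and both are continuous.
\end{lemma}

\begin{proof}
Straighten the local invariant manifolds of either equilibrium, equivariantly at $O$. The stable and the unstable coordinates then each obey an equation $\dot\xi=(A+f)\xi$, where $f$ is a Lipschitz function of the phase point that vanishes at the equilibrium. On an orbit spending a long time $T$ in a small neighborhood, $|f|\le C(e^{-\delta t}+e^{-\delta(T-t)})$. Near $t=0$ and $t=T$, the function $f$ converges to its values on the limiting incoming and outgoing orbits.

Let $\mu$ be the largest real part in the spectrum of $A$. Since $e^{-\mu t}e^{At}$ is bounded for $t\ge0$, Gronwall's inequality shows that the propagator over $[t_0,T-t_0]$ equals $e^{A(T-2t_0)}$ up to a relative error $O(e^{-\delta t_0})$. Let $T\to\infty$ and then $t_0\to\infty$. The propagator over $[0,T]$ takes the form $\Phi_{\rm out}e^{AT}\Phi_{\rm in}+o(e^{\mu T})$, with factors that are determined by the limiting orbits and continuous in $p$.

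For the two scalar blocks and the focal block, $e^{At}$ is conformal and the factors are invertible. Thus $u\sim{\rm const}\,e^{-\kappa T}$ at $O_+$, and the unstable coordinate at entry is $\Phi_{\rm in}^{-1}[e^{-(\rho+i\Omega)T}({\rm const}+o(1))]$. Similarly $|v|\sim{\rm const}\,e^{-s_+T}$ at $O$.

In the stable block of $O$ only the $z$-direction contributes, so $\xi(T)=e^{-\alpha T}(k\xi_{\rm out}+o(1))$. The vector $\xi_{\rm out}$ is close to the unit $z$-vector. The number $k$ is the limit of $e^{\alpha t}z(t)$ on $\gamma$, which is nonzero by (B). The two signs of $v$ give mirror images. Eliminating $T$ and composing with the finite-time transition maps proves the lemma. \qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{local}.}
We may take $U$ open with closure inside $R$, so that $\deg(F,U)\ne0$. Since $R$ is simply connected, $M^{-1}B=e^{-\theta}$ for a continuous function $\theta=\theta_1+i\theta_2$. Put
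\[
N=e^{(\nu+i)\theta_2}M^{-1},\qquad
\psi=-\frac{\Omega}{\kappa}\ln u-\theta_2,\qquad
h=e^{\nu\theta_2-\theta_1}|v|^{\alpha/s_+}.
\]
Lemma~\ref{pass} becomes
\begin{equation}\label{norm}
N\zeta^-=e^{-(\nu+i)\psi}(1+o(1)),\qquad N\zeta^+=h\,(1+o(1)).
\end{equation}

(i), (ii). For fixed large $\psi$, the equation $F=\zeta^-(u,0)$ is a small perturbation of $F=0$, so it has a solution in $U$. It places $\Gamma_+$ in $W^s(O)$. Likewise $F+\zeta^+(0,v)=0$ has a solution for each small $v\neq0$. One sign of $v$ connects $O_+$ to $O_-$, and the other connects $O_+$ to itself.

(iii). Let $\zeta_j^\pm=\zeta^\pm(u_j,v_j)$. Modulo $S$, the required orbit is given by
\begin{equation}\label{glue}
F=\zeta^-_1,\qquad F+\zeta^+_j=\zeta^-_{j+1}\quad(1\le j<k),\qquad F+\zeta^+_k=0 .
\end{equation}
Choose the signs of $v_1,\ldots,v_k$ in turn so as to produce the given word. For a large integer $m$, set $r=e^{-\nu(2m+1)\pi}$ and $q=e^{\nu\pi}>1$. Introduce real unknowns $(s_j,t_j)$ by
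\[
\psi_1=(2m+1)\pi+t_1,\qquad h_k=r(1+s_1),
\]
\[
\psi_j=2m\pi+t_j,\qquad h_{j-1}=r(1+q+qs_j)\qquad(2\le j\le k).
\]
Let $E(t)=e^{-(\nu+i)t}$ and $f(s,t)=1+s-E(t)$. Substitute the first equation of (\ref{glue}) into the others and use (\ref{norm}). The system becomes
\begin{equation}\label{red}
F(p)=o(1),\qquad f(s_1,t_1)=o(1),\qquad f(s_j,t_j)=\frac{E(t_1)-1}{q}+o(1)\quad(j\ge2).
\end{equation}
Each remainder is continuous and comes from at most three terms. Hence it tends to zero as $m\to\infty$, uniformly in $k$ and in the word.

In the disc of radius $1/2$, the only zero of $f$ is the origin, and it is nondegenerate. Choose $\delta>0$ with $|f|\ge2\delta$ on the boundary circle. Let $(s_j,t_j)$, $j\ge2$, range over this disc, and let $(s_1,t_1)$ range over a smaller concentric disc on which $|E(t_1)-1|\le\delta$.

For large $m$, multiplying the right-hand sides of (\ref{red}) by a number in $[0,1]$ creates no solution on the boundary of the product of $U$ and these discs. Neither does a subsequent deformation of $\nu(p)$ to a constant. The degree of the system is therefore $\pm\deg(F,U)\ne0$. So (\ref{glue}) is solvable, with one $m$ for all words.

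(iv). Take $\Pi$ so small that, for $p\in K$, the heteroclinic cycles meet it only at its center. Fix $m$ large. The orbits just constructed then cross $\Pi\cup S\Pi$ only at the points $(u_j,v_j)$ or their mirror images. These crossings are uniformly transversal, stay away from $\{v=0\}$ and from the edge of the section, and occur at bounded time intervals.

Let $p,p'$ correspond to two words that first differ at place $j$. There are constants $d,L>0$, independent of the words, such that either $|p-p'|\ge d$ or the two separatrices move a distance $d$ apart within time $Lj$. Otherwise their first $j$ crossings would match and give the same symbols. Gronwall's inequality now yields
\begin{equation}\label{hold}
|p-p'|\ge c_1e^{-c_2j}.
\end{equation}
For each infinite word $e$, choose a limit point $p(e)$ of the T-points of its prefixes. Inequality (\ref{hold}) passes to the limit. Thus $p(e)\mapsto e$ is a well-defined H\"older map onto $\{\pm\}^{\mathbb N}$ with the metric $2^{-j}$. That space has dimension one, so the set of points $p(e)$ has dimension at least $(\ln2)/c_2$. \qed

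\section{T-point cascade of the Shimizu-Morioka model}

The model \cite{SM} is
\begin{equation}\label{sm}
\dot x=y,\qquad \dot y=x-\lambda y-xz,\qquad \dot z=-\alpha z+x^2 .
\end{equation}
Here $O_\pm=(\pm\sqrt\alpha,0,1)$, the eigenvalues $s_\pm$ solve $s^2+\lambda s=1$, and $\Gamma_+$ leaves $O$ into $x>0$. As in \cite{XWBS}, positive maxima and negative minima of $x(t)$ on $\Gamma_+$ are recorded as $+1$ and $-1$. Convergence to $O_\pm$ is recorded as a constant tail $\pm1$. Throughout this section
\[
\lambda=c\alpha,\qquad 7/4\le c\le9/4,
\]
the parameter $\alpha$ is small, and all estimates are uniform in $c$. We write $f\asymp g$ if $f/g$ stays between two positive constants.

\begin{theorem}\label{main}
For every sufficiently large $n$, system (\ref{sm}) satisfies (A)--(C) on a rectangle $R_n$ of the $(\alpha,c)$-plane. It therefore has a nonempty set $K_n$ of T-points, near which all conclusions of Theorem~\ref{local} hold. On $K_n$ the function $x(t)$ has exactly $n$ zeros, and the kneading sequence is
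\[
\{\,\underbrace{+1,-1,+1,\ldots,(-1)^{n-1}}_{n},\ (-1)^n,(-1)^n,\ldots\}.
\]
Uniformly on $K_n$, as $n\to\infty$,
\begin{equation}\label{law}
\frac{\lambda}{\alpha}=\frac{23}{12}+O\Big(\frac1{\ln n}\Big),\qquad
n^{5/7}\alpha\to(3I_\infty)^{2/7}\Big[\frac{12}{5\pi}\,{\rm B}\Big(\frac65,\frac75\Big)\Big]^{5/7}.
\end{equation}
Here ${\rm B}$ is the beta function, and $I_\infty\in(0,\infty)$ is the limit of $(y^2+(z-1)x^2)/(2z^{3/4})$ along $\Gamma_+$ at $\alpha=\lambda=0$.
\end{theorem}

For $n=1,2$ these sequences are the codes of the T-points called $T_0$ and $T_1$ in \cite{PS}. The proof follows $\Gamma_+$ through one large burst of $z$ and its slow oscillatory decay. A regime of this kind was studied asymptotically for the Lorenz equations in \cite{FM}. We match the amplitude and phase of $\Gamma_+$ with those of $W^s(O_+)$ on $\Sigma=\{z=2\}$.

\subsection{Averaging}

For $z>1$ put $\omega=\sqrt{z-1}$, $x=\sqrt{2J/\omega}\,\sin\varphi$ and $y=\sqrt{2J\omega}\,\cos\varphi$. System (\ref{sm}) becomes
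\[
\frac{\dot J}{J}=-\lambda-\eta\cos2\varphi,\qquad
\dot\varphi=\omega+\frac\eta2\sin2\varphi,\qquad
\dot z=-\alpha z+\frac J\omega(1-\cos2\varphi),
\]
where
\[
\eta=\lambda+\frac{\dot\omega}{\omega}=\lambda-\frac{\alpha z}{2\omega^2}+\frac{J}{2\omega^3}(1-\cos2\varphi).
\]
Let $\varepsilon=\alpha z/\omega^3+J/\omega^4$. Then $\alpha$, $\eta$ and the logarithmic derivatives of $J,\omega,z$ are all $O(\varepsilon\omega)$, and $\dot\varphi=\omega(1+O(\varepsilon))$. For any $G>0$ with $\dot G/G=O(\varepsilon\omega)$, differentiation gives
\begin{equation}\label{parts}
G\cos k\varphi=\frac{d}{dt}\,\frac{G\sin k\varphi}{k\omega}+O(\varepsilon G),\qquad k=2,4.
\end{equation}
The mean of $-\eta\cos2\varphi$ over $\varphi$ is $J/(4\omega^3)$. Applying (\ref{parts}) to the oscillating terms, we get on any time interval
\begin{equation}\label{avJ}
\big[\ln J+\lambda t\big]=\int\frac{J\,dt}{4\omega^3}+O(\mathcal E),\qquad
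\mathcal E=\sup\varepsilon+\int\varepsilon^2\omega\,dt,
\end{equation}
where brackets denote increments. In the same way $[\ln z+\alpha t]=\int J/(\omega z)\,dt+O(\mathcal E)$. Since $\omega^{-2}-z^{-1}=\omega^{-2}z^{-1}$, the quantity $I=Jz^{-1/4}e^{(\lambda-\alpha/4)t}$ obeys
\begin{equation}\label{avI}
\big[\ln I\big]=\int\frac{J\,dt}{4\omega^3z}+O(\mathcal E).
\end{equation}

\subsection{The separatrix of the saddle}

On $\Gamma_+$ we have $x,y>0$ until $z$ first reaches $1$, because $\frac{d}{dt}(e^{\lambda t}y)=e^{\lambda t}(1-z)x$. We take $\varphi\in(0,\pi/2)$ just after that moment.

\begin{lemma}\label{out}
For small $\alpha$, the separatrix $\Gamma_+$ rises through $z=1$ and $z=2$, and then returns transversally to $\Sigma$. At the return point $P_u$,
\[
J_u\asymp\alpha^{(4c-1)/5},\qquad \varphi_u=(\Theta(c)+o(1))\,\alpha^{-7/5}.
\]
Here, with $\mu=c-3/2$,
\[
\Theta(c)=\Big(\frac{5I_\infty}{4\mu}\Big)^{2/5}\int_0^\infty(1-e^{-\mu s})^{2/5}e^{-s/2}\,ds .
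\]
\end{lemma}

\begin{proof}
{\it The limit $\alpha=\lambda=0$.} As a strong unstable manifold, $\Gamma_+$ depends smoothly on the parameters up to this limit. There $z$ increases strictly. It passes $1$, since $x$ increases until then. Afterwards $H=y^2+\omega^2x^2=2J\omega$ satisfies
\[
\dot H=x^4,\qquad \frac{d}{dt}\frac{H}{\omega^2}=-\frac{x^2y^2}{\omega^4}\le0 .
\]
If $z$ were bounded, the orbit would be bounded and its limit set would lie in $x=y=0$. This contradicts the growth of $H$. Hence $z\to\infty$ and $J=O(\omega)$.

{\it Near-conservation of $I$.} Fix a large $Z$. Parametrize $\Gamma_+$ continuously in the parameters so that $z(0)=Z$ in the limit. Then $I_0=I(0)=O(Z^{1/4})$. In this step the constants do not depend on $Z$, and $o(1)$ refers to $\alpha\to0$ with $Z$ fixed.

Let $[0,t_*)$ be the maximal interval on which $z>2$ and $|\ln(I/I_0)|<1$. There $\omega^2\asymp z$. From $z\ge z(0)e^{-\alpha t}$ and $\lambda>\alpha$ we get $J/z=O(Z^{-1/2})$. So, for small $\alpha$,
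\begin{equation}\label{eps}
\varepsilon=O(Z^{-1/2}),\qquad \varepsilon^2\omega+\frac{J}{\omega^3z}=O(\alpha^2+Jz^{-5/2}).
\end{equation}
The function $W=z^{5/4}e^{5\alpha t/4}$ satisfies
\[
\dot W=G\,(1-\cos2\varphi),\qquad G=\frac54\,\frac{\sqrt z}{\omega}\,Ie^{-\mu\alpha t},
\]
and $G/\omega=O(\varepsilon W)$. By (\ref{parts}),
\begin{equation}\label{W}
W(t)=\big(1+O(Z^{-1/2})\big)\Big(W(0)+\int_0^tG\Big)\asymp Z^{5/4}+I_0\min(t,1/\alpha).
\end{equation}
Since $z>2$, this gives $e^{\alpha t_*}=O((I_0/\alpha)^{4/5})$. In particular $\alpha^2t_*=o(1)$.

Next,
\[
Jz^{-5/2}=I\,W^{-9/5}e^{(5/2-c)\alpha t},\qquad 1/4\le5/2-c\le3/4.
\]
By (\ref{W}), the integral of this function over $t\le1/\alpha$ is $O(1/Z)$. Over $1/\alpha\le t\le t_*$ it is $O((\alpha/I_0)^{1/5})=o(1)$. Now (\ref{avI}) and (\ref{eps}) yield
\begin{equation}\label{Iconst}
|\ln(I/I_0)|\le O(Z^{-1/2})+o(1)\qquad\hbox{on }[0,t_*).
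\end{equation}
For large $Z$ and small $\alpha$ the right-hand side is below $1/2$. Therefore $z(t_*)=2$.

Letting $\alpha\to0$ in (\ref{Iconst}) at fixed $t$ shows that $\ln I$ satisfies the Cauchy criterion on the limiting separatrix. So $I_\infty$ exists and is positive, and $I/I_\infty=1+O(Z^{-1/2})+o(1)$ on $[0,t_*]$.

{\it Amplitude and phase.} For fixed $Z$, (\ref{W}) gives $e^{-\alpha t_*}\asymp\alpha^{4/5}$. Hence
\[
J_u\asymp e^{-(c-1/4)\alpha t_*}\asymp\alpha^{(4c-1)/5}.
\]
At $P_u$ we have $x^2\le2J_u=O(\alpha^{6/5})$, so $\dot z<0$ and the crossing is transversal.

Put $s=\alpha t$. For fixed $s>0$, (\ref{W}) shows that $z\to\infty$ as $\alpha\to0$, and that
\[
\alpha^{2/5}\omega=\big(1+O(Z^{-1/2})+o(1)\big)\Big(\frac{5I_\infty}{4\mu}(1-e^{-\mu s})\Big)^{2/5}e^{-s/2}.
\]
The left-hand side is bounded by a multiple of $e^{-s/2}$. Integrate $\dot\varphi=\omega(1+O(Z^{-1/2}))$, use dominated convergence, and then let $Z\to\infty$. This gives the formula for $\varphi_u$. \qed
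\end{proof}

\subsection{The separatrix of the saddle-focus}

\begin{lemma}\label{in}
For small $\alpha$, condition (A) holds. The stable separatrix of $O_+$ that arrives from $x<\sqrt\alpha$, followed backward, stays in $z>1$ and reaches $\Sigma$ transversally at a point $P_s$. If $\varphi\in(0,\pi)$ near $O_+$, then at $P_s$
\[
J_s\asymp\alpha^{4/3},\qquad\varphi_s=O(1/\alpha).
\]
\end{lemma}

\begin{proof}
Put $x=\alpha^{1/2}X$ and $z=1+\alpha^{2/3}Y$. Let a prime denote the derivative in the reversed time $\tau=-\alpha^{1/3}t$. Then
\[
X''-c\alpha^{2/3}X'+YX=0,\qquad Y'=1-X^2+\alpha^{2/3}Y .
\]
At $\alpha=0$, the eigenvalues of the equilibrium $X=1$, $Y=0$ are the cube roots of $2$. Together with $s_-<-1$, this proves (A).

{\it The limit $\alpha=0$.} The chosen branch starts with $X<1$ and $Y>0$. The function $X'^2+Y(X^2-1)$ starts from zero and has derivative $-(1-X^2)^2$, so it is negative. Hence $Y>0$ and $Q=X^2+X'^2/Y<1$ for all $\tau$.

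Moreover $Q'=-X'^2Y'/Y^2\le0$. Thus $1-Q(0)\le Y'\le1$ for $\tau\ge0$, and $\int_0^\infty X'^2/Y^2\,d\tau<\infty$. Integrate the identity
\[
\Big(\frac{XX'}{Y^2}\Big)'=\frac{X'^2}{Y^2}-\frac{X^2}{Y}-\frac{2XX'Y'}{Y^3}
\]
and use $|XX'|\le\sqrt Y$. This gives $\int_0^\infty X^2/Y\,d\tau<\infty$, and so $\int_0^\infty Q/Y\,d\tau<\infty$. As $Q$ is monotone and $Y$ grows linearly, $Q\to0$.

{\it Continuation to $\Sigma$.} Fix a point of the limiting branch where $Y$ is large and $Q$ is small. For small $\alpha$, the true branch reaches a nearby point with $Y>0$ on the way. Mark the values there by the index $1$. Since $2J/\omega=\alpha Q$, we have $J_1\asymp\alpha^{4/3}$.

Continue backward for an elapsed time $s$, in the original units, as long as $z<2$ and $Q<1/2$. Then $dz/ds\ge\alpha/2$, so $s\le2/\alpha$. Also $\varepsilon=O(\alpha/\omega^3)$, and integration in $z$ gives $\mathcal E=O(Y_1^{-3/2})$. By (\ref{avJ}),
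\[
\ln\frac{J}{J_1}=\lambda s-\int\frac{J\,ds}{4\omega^3}+O(Y_1^{-3/2}).
\]
Therefore $J\le CJ_1$ and $Q\le CQ_1$ with an absolute constant $C$. For small $Q_1$, the orbit thus reaches $z=2$ before $Q$ can reach $1/2$.

The integral above is $O(J_1/(\alpha\omega_1))=O(Q_1)$, so $J_s\asymp J_1$. Finally, $\dot\varphi=O(1)$ on this arc, and the earlier arc contributes a bounded angle. \qed
\end{proof}

\subsection{The return connection}

\begin{lemma}\label{back}
For small $\alpha$, exactly one orbit runs from $O_+$ to $O$ within $x>0$, and it satisfies (B).
\end{lemma}

\begin{proof}
{\it Step 1: some nonconstant orbit of $W^u(O_+)$ stays in $x>0$.} Suppose not. The $z$-axis is invariant, so every such orbit first meets $x=0$ transversally, with $y<0$. The arcs up to these points, together with $O_+$, form an embedded disc. Its boundary encloses a second disc in the half-plane $\{x=0,\ y<0\}$.

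The two discs bound an open region in $x>0$. Orbits cannot enter this region through the first disc, which consists of orbit arcs, or through the second, where $\dot x<0$. The region is therefore bounded and backward invariant. This is impossible, since the backward flow expands volume at the rate $\lambda+\alpha$.

{\it Step 2: such an orbit tends to $O$.} Along it $z>0$, and $w=y/x$ obeys
\[
\dot w=1-z-\lambda w-w^2 .
\]
Hence $w<1$. Also $w>-2$, since otherwise $w$ would blow up and $x$ would vanish. The logarithmic derivative of $x^2/z$ is $2w+\alpha-x^2/z$, so $x^2\le3z$.

Moreover $\sup z\le1+o(1)$ as $\alpha\to0$. Indeed, suppose $z\ge1+\delta$ at some moment. Then $z\ge1+\delta/2$ for a time of order $1/\alpha$. Sturm comparison for $\ddot x+\lambda\dot x+(z-1)x=0$ then produces a zero of $x$. In particular the orbit is bounded.

Define
\[
V=xy+\frac{\lambda x^2}{2}+\frac{(z-1)^2}{2},\qquad
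L=V+\alpha\Big(\frac{x^2}2-wz\Big)-\alpha(\lambda+\alpha)\Big(\ln x-\frac{w^2}2\Big).
\]
Direct differentiation gives
\[
\dot V=y^2+\alpha z(1-z),\qquad
\dot L=w^2\big[x^2+\alpha z-\alpha(\lambda+\alpha)(\lambda+w)\big].
\]

Suppose $z\ge1/2$ for all $t$. Then $\dot L\ge\alpha w^2/4$. If $L\to\infty$, then $x\to0$ and hence $z\to0$, which is excluded. So $L$ and $\ln x$ are bounded, and the forward limit set is an invariant subset of $\{x>0,\ w=0\}$. It must be $O_+$. Then $L$ has equal limits at both ends and $w\equiv0$, a contradiction. Consequently there is a moment with $z<1/2$ and $\dot z<0$.

Suppose $\dot z$ vanishes later, for the first time at $t_1$. There $\ddot z=2xy\ge0$, so $V(t_1)\ge1/8$, and $w>0$ just after $t_1$. Let $t_2\le\infty$ be the next zero of $w$. On $(t_1,t_2)$ both $x$ and $z$ increase, because $\frac d{dt}(e^{\alpha t}\dot z)=2e^{\alpha t}xy>0$.

If $t_2$ is finite, then $\dot w(t_2)\le0$ gives $z(t_2)\ge1$. If $t_2=\infty$, the orbit tends to $O_+$. In both cases $V(t_2)=o(1)$, by the upper bound on $z$. On the subinterval where $z>1$ we have $\dot w\le1-z$ and $0<w<1$, so $\int(z-1)\,dt\le1$ there. Hence $V(t_2)\ge1/8-2\alpha$, a contradiction.

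Thus $z$ decreases to a limit below $1/2$. An invariant set on which $z$ is constant consists of equilibria, so the orbit tends to $O$. It is tangent to the $z$-axis, because $z\ge{\rm const}\,e^{-\alpha t}$ and $\alpha<|s_-|$.

{\it Step 3: transversality and uniqueness.} In the coordinates $(\xi,w,z)$ with $\xi=\ln x$, the model is a monotone cyclic feedback system. We use the invariant cone familiar from that theory \cite{MPS}. Tangent vectors, and differences of two solutions, satisfy
\[
\delta\dot\xi=\delta w,\qquad \delta\dot w=-\delta z-q_1(t)\,\delta w,\qquad
\delta\dot z=-\alpha\,\delta z+q_2(t)\,\delta\xi,\qquad q_2>0 .
\]
The cone $\mathcal C=\{\delta\xi\le0,\ \delta w\ge0,\ \delta z\ge0\}$ is invariant in backward time. Inside it, $-\delta\xi$ and $\delta z$ do not decrease in backward time. So no nonzero vector of $\mathcal C$ tends to zero as $t\to-\infty$. Therefore $\mathcal C$ contains no nonzero tangent vector of $W^u(O_+)$ along a connection in $x>0$, and no nonzero difference of two such connections.

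The local stable manifold of $O$ contains the $z$-axis, so it is a graph $w=h(x,z)$ with $h(0,0)=s_-$. Invariance at $x=0$ reads $-\alpha zh_z=1-z-\lambda h-h^2$. This gives
\[
h_z(0,0)=\frac{1}{\alpha+\sqrt{\lambda^2+4}}>0 .
\]
Near $O$, the vector $(0,h_z,1)$ is tangent to $W^s(O)$ and lies in $\mathcal C$. This proves transversality.

Given two connections, take a point near $O$ on each with the same small value of $x$. Their difference lies in $\mathcal C$ or $-\mathcal C$, so it vanishes. This proves uniqueness. A transversal connection continues to nearby parameters and remains in $x>0$, so uniqueness makes it continuous in $(\alpha,c)$. \qed
\end{proof}

\subsection{Matching}

\noindent{\it Proof of Theorem~\ref{main}.}
On $\Sigma$ we have $\log(y+ix)=\frac12\ln 2J+i\varphi$. Lemmas~\ref{out} and~\ref{in} give
\begin{equation}\label{F}
{\rm Re}\,F=\frac25\Big(c-\frac{23}{12}\Big)\ln\alpha+O(1),\qquad
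{\rm Im}\,F=(\Theta(c)+o(1))\,\alpha^{-7/5}-\pi n .
\end{equation}
Choose $C_1,C_2>0$ so that $C_1^{7/5}<\Theta(c)/\pi<C_2^{7/5}$ for all $c$, and let
\[
R_n=[C_1n^{-5/7},\,C_2n^{-5/7}]\times[7/4,\,9/4].
\]
For large $n$, the function ${\rm Re}\,F$ has opposite signs on the sides $c=7/4$ and $c=9/4$, and ${\rm Im}\,F$ has opposite signs on the other two sides. The winding number is $\pm1$, so (C) holds. Conditions (A) and (B) come from Lemmas~\ref{in} and~\ref{back}.

Set $F=0$ in (\ref{F}). The imaginary part gives $\alpha\sim(\Theta(c)/\pi n)^{5/7}$, and the real part gives $c=23/12+O(1/\ln n)$. At $c=23/12$ we have $\mu=5/12$ and $\Theta=\frac{12}{5}(3I_\infty)^{2/5}{\rm B}(6/5,7/5)$. This proves (\ref{law}).

On $K_n$ the separatrix stays in $z>1$ after it first enters that region, and $\varphi$ runs from $(0,\pi)$ to $(n\pi,(n+1)\pi)$. The zeros of $x$ occur at $\varphi\in\pi\mathbb Z$, where $\dot\varphi>0$, so there are exactly $n$ of them.

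In $z>1$, every critical point of $x(t)$ is a strict maximum of $|x|$. Thus exactly one turning point precedes each zero. None follows the last zero, because $|x|$ approaches $\sqrt\alpha$ from below. This gives the kneading sequence. \qed

\section{T-points of the 6D laser model}

Conditions (A)--(C) survive small symmetric perturbations of the family, since they involve only hyperbolic equilibria, transversal intersections and a winding number. We use this for the three-level laser of \cite{FMH,XWBS}, writing $a$ for the pump amplitude:
\begin{equation}\label{laser}
\begin{aligned}
\dot\beta&=-\sigma\beta+gp_{23}, &
\dot p_{21}&=-p_{21}-\beta p_{31}+aD_{21},\\
\dot p_{23}&=-p_{23}+\beta D_{23}-ap_{31},\quad &
\dot D_{21}&=-b(D_{21}-D_{21}^0)-4ap_{21}-2\beta p_{23},\\
\dot p_{31}&=-p_{31}+\beta p_{21}+ap_{23}, &
\dot D_{23}&=-b(D_{23}-D_{23}^0)-2ap_{21}-4\beta p_{23}.
\end{aligned}
\end{equation}
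We take $g=50$, $D_{21}^0=-1$ and $D_{23}^0=0$.\footnote{The value $D_{21}^0=1$ is printed in \cite{PMS}. With that sign, the coefficient $\chi_0$ below is always positive at the non-lasing state, so the pitchfork bifurcation described there requires the negative sign.} As in the scans, $\sigma$ is fixed and $(a,b)$ varies.

\begin{theorem}\label{las}
Let $\sigma_*$ be either of the numbers $(25\pm5\sqrt{17})/4$, and let $a_*=\sqrt{(\sigma_*+1)/(\sigma_*-1)}$. For every large $n$ there is $\delta_n>0$ such that the following holds for each $\sigma\in(\sigma_*,\sigma_*+\delta_n)$. In a region of the half-plane $b>0$ near $(a,b)=(a_*,0)$, system (\ref{laser}) satisfies (A)--(C) on a 3D local invariant manifold. It has T-points at which $\beta(t)$ changes sign exactly $n$ times along the separatrix, and all conclusions of Theorem~\ref{local} hold near the set of these points.
\end{theorem}

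The Shimizu-Morioka model is a known normal form for a triple zero eigenvalue \cite{SST}, and it has been related to laser models in \cite{VV,AS}. We locate the degeneracy in (\ref{laser}) and check the coefficients.

\begin{proof}
The variable $\zeta=\frac12-D_{23}+\frac12D_{21}$ obeys exactly
\begin{equation}\label{zeta}
\dot\zeta=-b\zeta+3\beta p_{23}.
\end{equation}
The non-lasing equilibrium has $\beta=p_{23}=p_{31}=\zeta=0$, $D_{21}=-b/(b+4a^2)$ and $p_{21}=aD_{21}$. The linearization in $(\beta,p_{23},p_{31})$ has the characteristic polynomial $s^3+(\sigma+2)s^2+\chi_1s+\chi_0$, where
\[
\chi_1=1+a^2+2\sigma-gD_{23},\qquad \chi_0=\sigma(1+a^2)-gD_{23}+gap_{21}.
\]
Both coefficients vanish at $(a,\sigma,b)=(a_*,\sigma_*,0)$, and (\ref{zeta}) supplies a third zero eigenvalue. The remaining eigenvalues are $-(\sigma_*+2)$ and the roots of $s^2+s+4a_*^2$, and all of them are stable. The Jacobian of $(\chi_0,\chi_1)$ with respect to $(a^2,\sigma)$ is
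\[
\Delta=2\sigma_*-1-a_*^2=\pm5\sqrt{17}\ne0.
\]

Take a symmetric, parameter-dependent center manifold of high finite smoothness. The functions $\beta$, $v=\dot\beta$ and $\zeta$ are coordinates on it. By symmetry,
\[
\dot v=-k_0\beta-k_1v+O\big((|\beta|+|v|)^3\big),
\]
where $k_0,k_1$ depend on $\zeta$ and the parameters. At a symmetric equilibrium, $s^2+k_1s+k_0$ is the factor of the cubic that carries the two small roots. Thus
\[
\chi_0=(\sigma+2-k_1)k_0,\qquad \chi_1=k_0+(\sigma+2-k_1)k_1 .
\]
Since $\Delta\ne0$, the values $(k_0,k_1,b)$ at $\zeta=0$ are local coordinates in the parameter space. At the critical parameter value the whole $\zeta$-axis consists of equilibria, with $\chi_0=g\zeta$. Hence $\partial k_0/\partial\zeta=g/(\sigma_*+2)$ there.

For $(\alpha,c)\in R_n$ and small $\epsilon>0$, choose the parameters so that $(k_0,k_1,b)=(-\epsilon^2,c\alpha\epsilon,\alpha\epsilon)$ at $\zeta=0$. Use the time $\epsilon t$ and put
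\[
\beta=m\epsilon^{3/2}x,\qquad v=m\epsilon^{5/2}y,\qquad
\zeta=\frac{\sigma_*+2}{g}\,\epsilon^2z,\qquad m^2=\frac{\sigma_*+2}{3\sigma_*}.
\]
Because $p_{23}=(\sigma\beta+v)/g$ in (\ref{zeta}), the result is (\ref{sm}) plus a symmetric perturbation. The perturbation is $O(\epsilon)$ in $C^4$ on bounded sets.

It remains to hold $\sigma$ fixed. To first order at the critical parameter value,
\[
\sigma_*\chi_1-\chi_0=\Delta\,(\sigma-\sigma_*)+gb\Big(\frac{\sigma_*-1}{8a_*^2}+\frac14\Big).
\]
Therefore
\[
\sigma-\sigma_*=\frac{\epsilon\alpha}{\Delta}\Big[\sigma_*(\sigma_*+2)\,c-g\Big(\frac{\sigma_*-1}{8a_*^2}+\frac14\Big)\Big]+O(\epsilon^2).
\]
For the larger root, $11<\sigma_*<12$ and $a_*>1$, so the bracket exceeds $143c-82>0$, while $\Delta>0$. For the smaller root, $1<\sigma_*<1.1$, so the bracket is less than $3.5c-12.5<0$, while $\Delta<0$.

In both cases the coefficient of $\epsilon$ is positive on $R_n$. For fixed $\sigma$ slightly above $\sigma_*$, the implicit function theorem gives a smooth positive function $\epsilon(\alpha,c)$, which tends to zero with its derivatives as $\sigma\to\sigma_*$. The resulting map $(\alpha,c)\mapsto(a,b)$ is a diffeomorphism onto its image, with inverse $\alpha=b/\sqrt{-k_0}$, $c=k_1/b$.

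The rescaled laser family thus converges to the family of Theorem~\ref{main} as $\sigma\to\sigma_*$. Conditions (A)--(C) persist, and so do the $n$ simple zeros on the connection. \qed
\end{proof}

\section{Conclusions}

We have proved that both models of \cite{XWBS} contain T-points, together with homoclinic parameter values arranged along logarithmic spirals, saddle-focus loops, and secondary T-points whose closure has positive dimension. In the Shimizu-Morioka model the T-points with alternating kneadings form an infinite cascade. It approaches the origin of the parameter plane with slope $23/12$ and at the rate $n^{-5/7}$.

The method has limits. The threshold for $n$ is not explicit, so the theorems do not certify the particular low-order T-points in the published scans. We have not shown that $K_n$ is a single point, and we have not treated the separating saddles of the scans. For the laser, the result covers only values of $\sigma$ close to $\sigma_*$.

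Because conditions (A)--(C) are open, the T-points found here also occur in any other symmetric family whose rescaled equations converge smoothly to (\ref{sm}) on the rectangles $R_n$.

\end{document}
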